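\documentclass[a4paper,reqno,oneside]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HL}{\mathcal{H}_L}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\finf}{f_\infty}
\newcommand{\rinf}{\rho_\infty}
\newcommand{\Tinf}{T_\infty}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\allowdisplaybreaks

\begin{document}

\title{\textbf{Thermalization of a gas in a heat conducting background:
short proofs of existence and hypocoercivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
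\noindent For a kinetic relaxation equation coupled to a heat equation, Favre, Pirner, and Schmeiser
proved global existence on the one-dimensional torus and exponential decay for the linearized system in
every dimension. We give simpler, self-contained proofs of both theorems.

Existence follows from a fixed point argument for the temperature, with no approximating problem and no
weak compactness. Decay follows from Young's convolution inequality applied to Duhamel's formula, with
no modified entropy. The proofs need slightly weaker assumptions: two velocity moments suffice for
existence, and the decay estimate is uniform in the heat conductivity, which may vanish.
\end{abstract}

\medskip
\noindent{\bf AMS (MOS) subject classification:}~~82C40, 35A01, 35B40, 35K08.

\section{Introduction}

The subject of this article is a model introduced by Favre, Pirner, and Schmeiser \cite{FPS}. Gas
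particles move freely on a torus until they are scattered by a background medium, which gives them a
Maxwellian velocity at its own local temperature. The kinetic energy lost or gained in this way is a
source term in a heat equation for the medium. Besides a formal macroscopic limit, which we do not
discuss, \cite{FPS} contains two main theorems. We know of no later proof of either, and we reprove both.

The first is global existence in one dimension. In \cite{FPS} no positive lower bound for the temperature
is available, so the Maxwellian may degenerate. The problem is therefore regularized, and the
regularization is removed with the help of the entropy, a velocity moment of order greater than two, and
the Dunford--Pettis theorem. Our observation is that the degeneracy does not occur. On a time interval
determined by the mass of the gas and the conductivity, the loss term in the heat equation lowers the
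temperature at most by a factor of two. Schauder's theorem then solves the original problem directly.
The H\"older estimate for the temperature, which takes up most of the appendix of \cite{FPS}, is read off
from a Fourier series.

The second theorem is hypocoercivity of the linearized system. It is proved in \cite{FPS} by checking the
four hypotheses of the abstract method of Dolbeault, Mouhot, and Schmeiser \cite{DMS}. We use instead that
the gain term solves a Volterra equation. Because free transport mixes, the kernel has total mass less
than one, and so the time integral of the entropy is bounded by a multiple of its initial value. This
already implies exponential decay.

Short proofs of hypocoercivity for a single relaxation equation can be found in \cite{Duan,Herau}. They
derive moment equations and add a small corrector to the entropy, and we need neither step. Closer to our
argument is the comparison with free transport due to Tran \cite{Tran}, who follows Haraux \cite{Haraux}.
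The closest work is Lee's transport estimate \cite[Lemma 3.1]{Lee}. Its proof rests on the decay of free
transport compressed to finitely many velocity moments, which is also the content of our
Lemma~\ref{lem:mix}. There, forward and backward Duhamel formulas on separated time windows are combined.
By keeping the loss term in the propagator, we replace this by one convolution inequality. Volterra
equations for moments are familiar from Landau damping \cite{MV}, and the passage from an integral bound to
exponential decay goes back to Datko \cite{Datko}. That the gas can spread heat in a nonconducting
background was pointed out in the abstract of a talk by Favre \cite{Favre}.

The tools of the existence proof have a history as well. The lower bound for the temperature is an
instance of conditional smallness of a potential, a refinement of Khas'minskii's lemma from the theory of
Schr\"odinger perturbations; see \cite{BHJ}. Lower bounds obtained from the unscattered particles are
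standard for BGK models \cite{PP}, and so are powers of the solution as test functions for parabolic
equations with $L^1$ data \cite{BG}. What we need of all these ideas is proved below.

Section~\ref{sec:model} recalls the equations and their linearization, and Section~\ref{sec:main} states
the two theorems. They are proved, independently of each other, in Sections~\ref{sec:hypo}
and~\ref{sec:ex}. Three estimates for the heat equation are collected in the appendix.

\section{The Model}\label{sec:model}

Let $x\in\T^d=\R^d/\Z^d$ and $v\in\R^d$. For $T>0$ the Maxwellian
$M(T)(v)=(\pi T)^{-d/2}e^{-|v|^2/T}$ satisfies
\begin{equation}\label{moments}
 \int_{\R^d}\bigl(1,|v|^2,|v|^4\bigr)M(T)\,dv=\Bigl(1,\ \frac d2\,T,\ \frac{d(d+2)}4\,T^2\Bigr)\,.
\end{equation}
The unknowns are the distribution $f(x,v,t)$ of the gas and the background temperature $T(x,t)$. With
$\rho=\int f\,dv$, $E=\int|v|^2f\,dv$, and the heat conductivity $D$, the system is
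\begin{align}
 \partial_tf+v\cdot\nabla_xf&=\rho M(T)-f\,, & f(t=0)&=f_0\,,\label{Kin}\\
 \partial_tT-D\Delta_xT&=E-\frac d2\,\rho T\,, & T(t=0)&=T_0\,.\label{Heat}
\end{align}
Free transport is denoted by $(\sfS_tf)(x,v)=f(x-vt,v)$. It is an isometry on every Lebesgue space whose
weight depends only on $v$.

\subsection*{Linearization}

Constants $\rinf,\Tinf>0$ define an equilibrium $(\finf,\Tinf)$ with $\finf=\rinf M(\Tinf)$. We set
$$
 \av h=\int_{\R^d}h\,M(\Tinf)\,dv\,,\qquad \bar h=\int_{\T^d}h\,dx\,,\qquad
 \psi=\frac{|v|^2}{\Tinf}-\frac d2\,,
$$
so that $\av\psi=0$ and $\av{\psi^2}=d/2$ by \eqref{moments}. The scalar product and the norm of
$L^2(M(\Tinf)\,dx\,dv)$ are $(\cdot,\cdot)$ and $\|\cdot\|$.

We write the perturbations of $f$ and $T$ as $\hat f=\finf h$ and $\hat T=\Tinf\theta$. Since
$T\partial_TM(T)=\psi M(T)$ at $T=\Tinf$, the linearization of $\rho M(T)-f$ is $\finf(g-h)=-\finf r$,
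where
$$
 g:=\av h+\theta\psi\,,\qquad r:=h-g\,,\qquad \av r=0\,.
$$
In these variables the linearized system of \cite{FPS} reads
\begin{equation}\label{lin}
 \partial_th+v\cdot\nabla_xh=g-h\,,\qquad \partial_t\theta-D\Delta_x\theta=\rinf\av{\psi r}\,.
\end{equation}
The perturbation is required to carry no mass and no total energy, i.e.
$\iint\hat f\,dv\,dx=0$ and $\int(\int|v|^2\hat f\,dv+\hat T)\,dx=0$. Equivalently,
\begin{equation}\label{cons}
 \av{\bar h}=0\,,\qquad \rinf\av{\psi\bar h}+\bar\theta=0\,.
\end{equation}
Both conditions are preserved by \eqref{lin}.

\subsection*{Entropy dissipation}

The quadratic entropy is
$$
 \HL=\int_{\T^d}\Bigl(\int_{\R^d}\frac{\hat f^2}{2\finf}\,dv+\frac{\hat T^2}{2\Tinf^2}\Bigr)dx
 =\frac{\rinf}2\|h\|^2+\frac12\|\theta\|^2\,.
$$
The right hand sides in \eqref{lin} are bounded operators for the norm $\HL^{1/2}$. Hence, for $D\ge0$,
the system generates a strongly continuous semigroup, and by solutions we mean its trajectories. As
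$h-\theta\psi=r+\av h$ and $\av r=0$,
\begin{equation}\label{diss}
 \frac{d}{dt}\HL=-\rinf(h-\theta\psi,r)-D\|\nabla_x\theta\|^2\le-\rinf\|r\|^2\,.
\end{equation}
This computation is valid in the domain of the generator. The inequality, integrated in time, extends to
all solutions by density.

\section{Main results}\label{sec:main}

\subsection*{Hypocoercivity of the linearized system}

\begin{thm}\label{thm:hypo} {\bf (Hypocoercivity)}
Let $d\ge1$. There is $\lambda>0$, depending only on $d$, $\rinf$, and $\Tinf$, such that for every
$D\ge0$ every solution of \eqref{lin}, \eqref{cons} satisfies
$$
 \HL(t)\le e^{1-\lambda t}\,\HL(0)\,,\qquad t\ge0\,.
$$
\end{thm}

This contains \cite[Theorem 1]{FPS}, where $D>0$ and the constants depend on $D$.

\subsection*{Global existence in one dimension}

Let $d=1$ and $D>0$. With $\gamma_t(x)=(4\pi Dt)^{-1/2}e^{-x^2/(4Dt)}$ and the periodic heat kernel
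$G(x,t)=\sum_{k\in\Z}\gamma_t(x+k)$, we define
$$
 (\sfP_t\phi)(x)=\int_{\T^1}G(x-y,t)\phi(y)\,dy\,,\qquad (\sfG\mu)(t)=\int_0^t\sfP_{t-s}\,\mu(s)\,ds\,.
$$
We use the notion of solution of \cite{FPS}. The mild form of \eqref{Heat} is
\begin{equation}\label{mild-heat}
 T=\sfP_tT_0+\sfG\bigl(E-\tfrac12\rho T\bigr)\,,
\end{equation}
and the distributional form of \eqref{Kin} is
\begin{align}
 \iiint f\,(\phi-\partial_t\phi-v\partial_x\phi)\,dx\,dv\,dt&=\iint f_0\,\phi(t=0)\,dx\,dv\nonumber\\
 &\quad+\iiint\rho\,M(1)(w)\,\phi(x,w\sqrt T,t)\,dx\,dw\,dt\label{weak}
\end{align}
for all $\phi\in C^1_c(\T^1\times\R\times[0,\tau))$.

\begin{thm}\label{thm:ex} {\bf (Existence)}
Let $\tau>0$, let $0\le T_0\in C^1(\T^1)$, and let $f_0\ge0$ with
$(1+v^2+\log_+f_0)f_0\in L^1(\T^1\times\R)$. Then \eqref{mild-heat}, \eqref{weak} has a nonnegative solution
$(f,T)$ with
$$
 (1+v^2+|\log f|)f\in L^\infty\bigl((0,\tau);L^1(\T^1\times\R)\bigr)\,,\qquad
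 T\in C^{1/2}(\T^1\times[0,\tau])\,.
$$
If $f_0\ne0$, then $T>0$ for $t>0$.
\end{thm}

This contains \cite[Theorem 2]{FPS}, which also assumes $|v|^qf_0\in L^1$ for some $q>2$. The initial
temperature is allowed to vanish, even identically.

\section{Proof of hypocoercivity}\label{sec:hypo}

Let $\Pi$ be the orthogonal projection onto the functions $a(x)+b(x)\psi(v)$ with $\bar a=\bar b=0$. The
gain term has the orthogonal decomposition $g=\bar g+\Pi g$. The conservation laws will control the first
part, and the following lemma the second.

\begin{lem}\label{lem:mix} {\bf (Mixing)}
We have $\displaystyle\kappa:=\int_0^\infty e^{-s}\,\|\Pi\sfS_s\Pi\|\,ds<1$.
\end{lem}

\begin{proof}
Since $\|\Pi\sfS_s\Pi\|\le1$, it suffices to show that this norm tends to zero as $s\to\infty$. The
operator is diagonal with respect to the Fourier modes $k\in\Z^d$ in $x$, and it vanishes for $k=0$. For
$k\ne0$, its matrix in the orthonormal basis $\psi_1=1$, $\psi_2=\sqrt{2/d}\,\psi$ has the four entries
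$\av{\psi_j\psi_l\,e^{-2\pi isk\cdot v}}$. By the Riemann--Lebesgue lemma they tend to zero, uniformly
in $k$ because $|sk|\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hypo}]
Write $\|h\|_t^2=\int_0^t\|h(s)\|^2ds$ and $A^2=\HL(0)/\rinf$. By \eqref{diss} and the definition of $\HL$,
$$
 \|r\|_t\le A\,,\qquad \|h(0)\|\le\sqrt2\,A\,.
$$
From \eqref{cons} we get $\bar g=\bar\theta\psi$ and $(\bar h,\bar g)=-\bar\theta^2/\rinf\le0$. Therefore
\begin{equation}\label{mean}
 \|\bar g\|_t\le\|\bar h-\bar g\|_t\le\|r\|_t\le A\,.
\end{equation}

Duhamel's formula for the first equation in \eqref{lin} is
$$
 g(t)+r(t)=h(t)=e^{-t}\sfS_th(0)+\int_0^te^{-s}\sfS_s\,g(t-s)\,ds\,.
$$
We apply $\Pi$ and use $\Pi\sfS_s\bar g=\Pi\bar g=0$:
$$
 \|\Pi g(t)\|\le\|r(t)\|+\sqrt2\,Ae^{-t}+\int_0^te^{-s}\|\Pi\sfS_s\Pi\|\,\|\Pi g(t-s)\|\,ds\,.
$$
Young's convolution inequality in $L^2(0,t)$ gives $\|\Pi g\|_t\le2A+\kappa\|\Pi g\|_t$, that is,
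\begin{equation}\label{osc}
 \|\Pi g\|_t\le\frac{2A}{1-\kappa}\,.
\end{equation}

Since $h=g+r$ and $\|g\|^2\ge\frac d2\|\theta\|^2$, we have
$\HL\le\rinf\|r\|^2+(\rinf+\frac1d)\|g\|^2$. As $\HL$ is nonincreasing, \eqref{mean} and \eqref{osc} yield
$$
 t\,\HL(t)\le\int_0^t\HL(s)\,ds\le K\,\HL(0)\,,\qquad
 K=1+\Bigl(1+\frac1{d\rinf}\Bigr)\Bigl(1+\frac4{(1-\kappa)^2}\Bigr)\,.
$$
The system is autonomous, so $\HL$ decreases at least by the factor $e$ on every time interval of length
$eK$. The theorem follows with $\lambda=1/(eK)$.
\end{proof}

\section{Proof of global existence in one dimension}\label{sec:ex}

If $f_0=0$, we take $f=0$ and $T=\sfP_tT_0$, and only the last paragraph of this section is needed.
Otherwise
$$
 m:=\iint f_0\,dx\,dv>0\,,\qquad e_0:=\iint v^2f_0\,dx\,dv>0\,.
$$
We define $t_0>0$ by $m\,\omega(t_0)=1$, where $\omega(t)=t+\sqrt{\pi t/(4D)}$ is the function from
Lemma~\ref{lem:abs} in the appendix. The kinetic equation will be solved in
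$X=L^1((1+v^2)\,dx\,dv)$, in the mild form
\begin{equation}\label{mild-kin}
 f(t)=e^{-t}\sfS_tf_0+\int_0^te^{s-t}\,\sfS_{t-s}\bigl(\rho M(T)\bigr)(s)\,ds\,.
\end{equation}
We use Schauder's theorem: a continuous map of a nonempty closed convex subset of a Banach space into
itself has a fixed point if its image is relatively compact.

\begin{lem}\label{lem:fix} {\bf (Fixed point)}
Let $0\le f_0\in X$ have mass $m>0$, and let $0\le T_0\in C(\T^1)$. Then \eqref{mild-heat},
\eqref{mild-kin} has a solution with $0\le f\in C([0,t_0];X)$ and $T\in C(\T^1\times[0,t_0])$. The mass of
$f(t)$ is $m$, and $T\ge\frac12\sfG E>0$ for $t>0$.
\end{lem}

\begin{proof}
Let $E^1$ be the energy density of the unscattered particles $f^1=e^{-t}\sfS_tf_0$, and put
$$
 \ell=\tfrac12\sfG E^1\,,\qquad R=2\|T_0\|_\infty+2e_0/m\,.
$$
By Lemmas~\ref{lem:hoelder} and~\ref{lem:abs}, $\ell$ is continuous and $\ell\le e_0/(2m)\le R$. Since
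$G>0$ and $e_0>0$, we have $\ell>0$ for $t>0$. We work in the nonempty closed convex set
$$
 \calK=\{T\in C(\T^1\times[0,t_0]):\ \ell\le T\le R\}\,.
$$

\emph{The map.} For given $T\in\calK$, equation \eqref{mild-kin} is linear, and for $s>0$ the operator
$f\mapsto\rho M(T(s))$ is positive on $X$ with norm at most $1+R/2$. The Picard iterates $f^n$, starting from
$f^0=0$, therefore increase and converge in $C([0,t_0];X)$ to the unique solution $f\ge f^1$. Integrating
\eqref{mild-kin} against $1$ and $v^2$ gives
\begin{equation}\label{bounds}
 \|\rho(t)\|_{L^1}=m\,,\qquad \|E(t)\|_{L^1}\le e_0+mR/2\,.
\end{equation}
Let $u=\sfP_tT_0+\sfG E$ be the temperature computed without the loss term. By $E\ge E^1$ and
Lemma~\ref{lem:abs},
$$
 2\ell\le u\le\|T_0\|_\infty+\omega(t_0)(e_0+mR/2)=R\,.
$$
Hence
$$
 \Phi(T):=\max\bigl\{\ell,\ u-\tfrac12\sfG(\rho T)\bigr\}
$$
satisfies $\ell\le\Phi(T)\le u\le R$. By \eqref{bounds} and Lemma~\ref{lem:hoelder}, the functions
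$\sfG(E-\frac12\rho T)$ are bounded in $C^{1/2}$, while $\ell$ and $\sfP_tT_0$ are fixed continuous
functions. So $\Phi$ maps $\calK$ into itself, with relatively compact image by the Arzel\`a--Ascoli
theorem.

\emph{Continuity.} Let $T_j\to T$ in $\calK$, with corresponding solutions $f_j$ and $f$. Gronwall's lemma
gives
$$
 \sup_{t\le t_0}\|f_j(t)-f(t)\|_X\le e^{(1+R/2)t_0}\int_0^{t_0}\bigl\|\rho\,(M(T_j)-M(T))\bigr\|_X\,ds\,.
$$
The map $M:(0,R]\to L^1((1+v^2)\,dv)$ is bounded and continuous, and $T>0$ for $s>0$. The right hand side
thus tends to zero by dominated convergence. Consequently $E_j-\frac12\rho_jT_j\to E-\frac12\rho T$ in
$L^\infty_tL^1_x$, and $\Phi(T_j)\to\Phi(T)$ by Lemma~\ref{lem:hoelder}.

\emph{The cut-off is inactive.} Schauder's theorem provides $T=\Phi(T)\le u$. Lemma~\ref{lem:abs} and the
choice of $t_0$ imply $\sfG(\rho T)\le\sfG(\rho u)\le u$, whence
$$
 u-\tfrac12\sfG(\rho T)\ \ge\ \tfrac12u\ \ge\ \tfrac12\sfG E\ \ge\ \ell\,.
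$$
So $T$ equals the left hand side. This is \eqref{mild-heat}, together with the asserted lower bound.
\end{proof}

The $L\log L$ bound played no role in the construction. We prove it now, with the convex nondecreasing
function $\eta(z)=z\log_+z$.

\begin{lem}\label{lem:LlogL} {\bf ($L\log L$ bound)}
If in addition $\eta(f_0)\in L^1$, then $\iint\eta(f(t))\,dx\,dv$ is bounded on $[0,t_0]$.
\end{lem}

\begin{proof}
For $a,b\ge0$ we have $a\log_+b\le\eta(a)+b$, because $\log_+b\le\log_+a+b/a$ when $a>0$. Using first
$M(T)\le T^{-1/2}$ and $\log_+z\le z$, and then this inequality with $b=\rho^{1/4}|v|^{-1/2}$, we find
\begin{align}
 \int_\R\eta(\rho M(T))\,dv&\le\int_\R f\log_+\Bigl(\frac{v^2}{\sqrt T}\cdot\frac\rho{v^2}\Bigr)dv
 \le\frac E{\sqrt T}+4\int_{v^2<\rho}f\log_+\frac{\rho^{1/4}}{|v|^{1/2}}\,dv\nonumber\\
 &\le\frac E{\sqrt T}+4\int_\R\eta(f)\,dv+16\sqrt\rho\,.\label{gain}
\end{align}
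The function $E/\sqrt T$ is integrable on $\T^1\times(0,t_0)$, by $T\ge\frac12\sfG E$ and
Lemma~\ref{lem:sqrt}.

Estimate \eqref{gain} also holds for the Picard iterates $f^n\le f$ belonging to $T$, with their own
moments. Let $N_n(t)=\iint\eta(f^n(t))\,dx\,dv$. The weights $e^{-t}$ and $e^{s-t}ds$ in \eqref{mild-kin} have
total mass one, so Jensen's inequality and \eqref{gain} give
$$
 N_{n+1}(t)\le B+4\int_0^tN_n(s)\,ds\,,\qquad
 B=\|\eta(f_0)\|_{L^1}+\bigl\|E/\sqrt T\bigr\|_{L^1}+16\,t_0\sqrt m\,.
$$
Since $N_0=0$, induction shows $N_n(t)\le Be^{4t}$. We conclude by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The pair $(f(t_0),T(t_0))$ again satisfies the assumptions of Lemmas~\ref{lem:fix} and~\ref{lem:LlogL},
with the same mass and therefore the same $t_0$. Finitely many steps cover $[0,\tau]$. By the semigroup
property of $\sfS_t$ and $\sfP_t$, equations \eqref{mild-heat} and \eqref{mild-kin} hold on the whole
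interval. Testing \eqref{mild-kin} with $\phi-\partial_t\phi-v\partial_x\phi$ and substituting
$v=w\sqrt T$ in the gain term, which is allowed since $T>0$ for $t>0$, gives \eqref{weak}. The negative part
of $f\log f$ is controlled by
$$
 f\log_+(1/f)\le v^2f+f\log_+(e^{-v^2}/f)\le v^2f+e^{-v^2}\,.
$$

It remains to check that $T\in C^{1/2}$. For the second term in \eqref{mild-heat} this is
Lemma~\ref{lem:hoelder}. The first term is $\int_\R\gamma_1(z)\,T_0(x+\sqrt t\,z)\,dz$, a Lipschitz function
of $(x,\sqrt t)$ because $T_0\in C^1$.
\end{proof}

\section*{Appendix -- three estimates for the heat equation}

Here functions are defined on $\T^1\times(0,\tau)$ and extended periodically in $x$. The superlevel sets of
$\gamma_t$ are intervals, and an interval of length $L$ contains at most $L+1$ points of $x+\Z$.
Integration over the levels gives
\begin{equation}\label{Gbound}
 0<G(x,t)\le\int_\R\gamma_t\,dy+\max\gamma_t=1+(4\pi Dt)^{-1/2}\,.
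\end{equation}

\begin{lem}\label{lem:hoelder}
There is $C=C(D,\tau)$ such that
$\|\sfG\mu\|_{C^{1/2}(\T^1\times[0,\tau])}\le C\|\mu\|_{L^\infty_tL^1_x}$.
\end{lem}

\begin{proof}
Let $\|\mu\|_{L^\infty_tL^1_x}=1$, so that the Fourier coefficients of $\mu$ satisfy $|\mu_k(t)|\le1$. By
\eqref{Gbound}, $\sfG\mu$ is continuous in $x$. Its Fourier coefficients solve
$$
 c_k'=\mu_k-4\pi^2Dk^2c_k\,,\qquad c_k(0)=0\,,
$$
whence $4\pi^2Dk^2|c_k|\le1$ and $|c_k'|\le2$. Each term $c_k(t)e^{2\pi ikx}$ is therefore Lipschitz in
$(x,t)$, uniformly in $k$, and bounded by $C/k^2$ for $k\ne0$. The values of $\sfG\mu$ at two points at
distance $\delta$ differ by at most
$$
 C\delta+C\sum_{k\ge1}\min\{\delta,k^{-2}\}\le C\delta+C\int_0^\infty\min\{\delta,y^{-2}\}\,dy
 =C\delta+2C\sqrt\delta\,.
$$
Since $\delta\le1+\tau$ and $\sfG\mu$ vanishes at $t=0$, the claim follows.
\end{proof}

\begin{lem}\label{lem:abs}
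Let $\rho,\mu\in L^\infty_tL^1_x$ and $T_0\in C(\T^1)$ be nonnegative, and let $u=\sfP_tT_0+\sfG\mu$. Then,
pointwise,
$$
 \sfG(\rho u)\le\omega(t)\,\|\rho\|_{L^\infty_tL^1_x}\,u\,,\qquad \omega(t)=t+\sqrt{\frac{\pi t}{4D}}\,.
$$
In particular, with $u=1$, we have $\sfG\rho\le\omega(t)\|\rho\|_{L^\infty_tL^1_x}$.
\end{lem}

\begin{proof}
Let $\|\rho\|_{L^\infty_tL^1_x}=1$. For $a,b>0$, completing the square gives
$$
 \gamma_a(x-z)\,\gamma_b(z-y)=\gamma_{a+b}(x-y)\,\gamma_c\Bigl(z-\frac{bx+ay}{a+b}\Bigr)\,,\qquad
 c=\frac{ab}{a+b}\,.
$$
We multiply by $\rho(z,s)\phi(y)$, where $0\le\phi\in L^1(\T^1)$, and integrate first over $z\in\R$, using
\eqref{Gbound}, and then over $y\in\R$:
$$
 \sfP_a\bigl(\rho(s)\,\sfP_b\phi\bigr)\le\Bigl(1+\sqrt{\frac{a+b}{4\pi D\,ab}}\,\Bigr)\sfP_{a+b}\phi\,.
$$
Take $a=t-s$ and $b=s-\sigma$. Since $\int_\sigma^t\bigl((t-s)(s-\sigma)\bigr)^{-1/2}ds=\pi$,
$$
 \int_\sigma^t\sfP_{t-s}\bigl(\rho(s)\,\sfP_{s-\sigma}\phi\bigr)\,ds
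 \le\omega(t-\sigma)\,\sfP_{t-\sigma}\phi\le\omega(t)\,\sfP_{t-\sigma}\phi\,.
$$
The choice $\sigma=0$, $\phi=T_0$ treats the first part of $u$. For the second part, choose
$\phi=\mu(\sigma)$ and integrate over $\sigma\in(0,t)$.
\end{proof}

The last estimate is needed only when $T_0$ has zeros. Otherwise the temperature of Lemma~\ref{lem:fix} is
bounded away from zero, and $E/\sqrt T$ is clearly integrable.

\begin{lem}\label{lem:sqrt}
Let $0\le\mu\in L^1(\T^1\times(0,\tau))$. Then, with the convention $0/0=0$,
$$
 \int_0^\tau\!\int_{\T^1}\frac\mu{\sqrt{\sfG\mu}}\,dx\,dt\le2\,\|\mu\|_{L^1}^{1/2}\,.
$$
\end{lem}

\begin{proof}
For smooth $\mu\ge0$ and $\varepsilon>0$, the function $z=\varepsilon+\sfG\mu$ solves
$\partial_tz-D\partial_x^2z=\mu$. Division by $\sqrt z$ and integration give
$$
 \int_0^\tau\!\int_{\T^1}\Bigl(\frac\mu{\sqrt z}+\frac{D(\partial_xz)^2}{2z^{3/2}}\Bigr)dx\,dt
 \le2\int_{\T^1}\sqrt{z(\tau)}\,dx\le2\bigl(\varepsilon+\|\mu\|_{L^1}\bigr)^{1/2}\,.
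$$
We drop the gradient term. Since $\sfG$ is bounded on $L^1(\T^1\times(0,\tau))$, the resulting inequality
extends to all integrable $\mu\ge0$ by density and Fatou's lemma. Finally let $\varepsilon\to0$.
\end{proof}

\end{document}
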